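\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}

\title{Sparse, Dependable Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$p$-dependable $t$-spanner} of a weighted graph $G$ is a subgraph $H$ with the following property: if every edge survives independently with probability $p$, then with high probability what remains of $H$ is a $t$-spanner of what remains of $G$. Vondr\'ak (2007) constructed such subgraphs with $O(p^{-t}n^{1+2/t}\log n)$ edges. This bound is exponential in the stretch, and even for $p=1/2$ it never reaches $n\cdot\mathrm{polylog}(n)$.

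We remove the exponential dependence. Let $f=p^{-1}\ln n$. For stretch $2k-1$ we show that $O(f\cdot n^{1+1/k})$ edges always suffice. For every fixed $k\ge3$ and $f\le n^{2/(3k+1)}$ we improve this to $O(f^{1/2-1/(2k)}n^{1+1/k})$, and when vertices fail instead of edges we obtain $O(f^{1-1/k}n^{1+1/k})$. Under the girth conjecture, the last two bounds are optimal up to constant factors.

For points in $\R^d$, and for metrics of doubling dimension $d$, we obtain stretch $1+\eps$ with $\eps^{-O(d)}\cdot\frac np\cdot(\log n+\log^d\frac1p)$ edges. This improves a bound of Har-Peled and Lusardi (2024), and we prove that the dependence on $n$ and $p$ is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $G$ be an $n$-vertex graph with positive edge weights. A subgraph $H$ is a \emph{$t$-spanner} of $G$ if $d_H(u,v)\le t\cdot d_G(u,v)$ for all vertices $u,v$, and $t$ is called its \emph{stretch} \cite{PS89}. Every graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges \cite{ADDJS93}, which is best possible under Erd\H{o}s' girth conjecture.\footnote{The conjecture asserts that there are $n$-vertex graphs with $\Omega(n^{1+1/k})$ edges and no cycle of length at most $2k$. It is known for $k=2,3,5$.}

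Suppose now that each link of the network is available only with probability $p$, and that we must choose $H$ before learning which links are available. We would like $H$ to be a spanner of whatever network is realized. Equivalently, we want to approximate all distances in a random subgraph of $G$ while querying few edges, non-adaptively. This problem was introduced by Vondr\'ak \cite{Von07}. We borrow the term \emph{dependable} from Har-Peled and Lusardi \cite{HL24}.

\begin{definition}[Dependable spanner]\label{def:dep}
Let $G_p$ be obtained from $G$ by keeping every edge independently with probability $p$, and for a subgraph $H\subseteq G$ let $H_p=H\cap G_p$. We say that $H$ is a \emph{$p$-dependable $t$-spanner} if, with probability at least $1-1/n$, $H_p$ is a $t$-spanner of $G_p$. A \emph{$p$-vertex-dependable} spanner is defined in the same way, with $G_p$ the subgraph induced by keeping every vertex independently with probability $p$. For a metric space, $G$ is the complete graph weighted by the distances.
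\end{definition}

If one only wishes to preserve the minimum spanning tree, Goemans and Vondr\'ak \cite{GV06} showed that $O(p^{-1}n\log n)$ edges are enough. For distances the known price is much higher. For stretch $t$, Vondr\'ak's construction \cite{Von07} has $O(p^{-t}n^{1+2/t}\log n)$ edges, and his bound for vertex failures also contains a factor $p^{-\Theta(t)}$. To our knowledge these bounds have not been improved. For $p=1/2$ they give $n\cdot2^{\Omega(\sqrt{\log n})}$ edges, however the stretch is chosen.

More recently, Har-Peled and Lusardi \cite{HL24} studied random edge failures for point sets. They measure a spanner by its \emph{deficiency}, the expected number of pairs left without a path of length at most $1+\eps$ times their distance in the metric. On the line (with $\eps=0$) they obtained the optimal size $\Theta(\frac np\log n)$ and the optimal deficiency $\Theta(\frac np\log\frac1p)$. In $\R^d$, their main construction has roughly $\eps^{-d}p^{-4/3}n\log n$ edges and deficiency roughly $\eps^{-d}p^{-4/3}n$.\footnote{Their paths have $4$ hops, and they show that allowing more hops moves the exponent $4/3$ towards $1$. The reduction from $\R^d$ to the line loses a factor polynomial in the number of hops, so this route leaves $\mathrm{polylog}(1/p)$ factors multiplying $\frac np\log n$. We do not bound the number of hops.}

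A path with $t$ edges survives with probability only $p^t$, so Vondr\'ak's factor might seem unavoidable. Is it? And what is the true cost of making a spanner withstand random failures?

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
Setting & Stretch & Size & Ref\\ \hline
General graphs, & $t$ & $O(p^{-t}n^{1+2/t}\log n)$ & \cite{Von07}\\ \cline{2-4}
edge failures & $2k-1$ & $O(f\,n^{1+1/k})$ & Thm.~\ref{thm:greedy}\\ \cline{2-4}
& $2k-1\ge5$ & $O_k\big(f^{\frac12-\frac1{2k}}n^{1+\frac1k}+f\,n^{1+\frac2{3k+1}}\big)$ & Thm.~\ref{thm:edge}\\ \cline{2-4}
& $2k-1\ge3$ & $O_k\big(f^{1-\frac1k}n^{1+\frac1k}+f\,n^{1+\frac1{2k-1}}\big)$ & Thm.~\ref{thm:smallp}\\ \cline{2-4}
& $2k-1\ge3$ & $\Omega_k\big(f^{\frac12-\frac1{2k}}n^{1+\frac1k}+p^{-1}n^{1+\frac1{2k-1}}\big)$ $*$ & Thm.~\ref{thm:lb}\\ \cline{2-4}
& $3$ & $\Omega(f^{1/2}n^{3/2})$ for $f\le\sqrt n$ & Thm.~\ref{thm:lb}\\ \hline
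Vertex failures & $2k-1\ge3$ & $\Theta_k(f^{1-1/k}n^{1+1/k})$ $*$ & Thms.~\ref{thm:greedy}, \ref{thm:lb}\\ \hline
$\R^d$, & $1+\eps$ & $\approx p^{-4/3}n\log n$ & \cite{HL24}\\ \cline{2-4}
fixed $d,\eps$ & $1+\eps$ & $\Theta\big(p^{-1}n(\log n+\log^d\frac1p)\big)$ & Thms.~\ref{thm:doubling}, \ref{thm:grid}\\ \hline
\end{tabular}
\caption{\small The size of dependable spanners, where $f=p^{-1}\ln n\le n$ and $p\le1/2$. All bounds are capped at $n^2$. The sign $*$ marks lower bounds that use the girth conjecture.}\label{tab:results}
\end{table}

\subsection{Our Results}
Table~\ref{tab:results} lists our bounds. Throughout the paper we write $f=p^{-1}\ln n$. The main message is that, unless $p$ is polynomially small, losing a random $1-p$ fraction of the entire graph costs no more than the known lower bounds charge for $f$ worst-case faults. All our spanners can be constructed in randomized polynomial time.

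\paragraph{Arbitrary stretch.} Every graph has a $p$-dependable $(2k-1)$-spanner with $O(f\cdot n^{1+1/k})$ edges, where the constant does not depend on $k$ (Theorem~\ref{thm:greedy}). In particular, stretch $O(\log n)$ is possible with $O(p^{-1}n\log n)$ edges, which is the number needed just to preserve connectivity.

\paragraph{Vertex failures.} The same theorem gives $O(f^{1-1/k}n^{1+1/k})$ edges when vertices fail. Under the girth conjecture this is tight for every fixed $k$ and all $f\le n$.

\paragraph{Edge failures.} Our main technical result is that edge failures are cheaper (Theorem~\ref{thm:edge}). For every fixed $k\ge3$ and $f\le n^{2/(3k+1)}$, the optimal size is $\Theta(f^{1/2-1/(2k)}n^{1+1/k})$, the lower bound again using the girth conjecture. For $k=2$ and $f\le n^{1/3}$ it is $\Theta(f^{1/2}n^{3/2})$. For example, when half of the edges fail, stretch $5$ costs $\Theta(n^{4/3}\log^{1/3}n)$ edges, unconditionally.

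When $p$ is polynomially small a different obstruction takes over, and forces $p^{-1}n^{1+1/(2k-1)}$ edges. Here our bounds are within a factor $O(\log n)$ of each other if $k\in\{2,3\}$ or $f\ge n^{(k-1)/(2k-1)}$. For $k\ge4$ and $n^{2/(3k+1)}<f<n^{(k-1)/(2k-1)}$ a polynomial gap remains, which we leave open.

\paragraph{Euclidean and doubling metrics.} In dimension $d$ we construct a $p$-dependable $(1+\eps)$-spanner with $\eps^{-O(d)}\frac np(\log n+\log^d\frac1p)$ edges and deficiency $\eps^{-O(d)}\frac np\log^d\frac1p$ (Theorem~\ref{thm:doubling}). The integer grid shows that both bounds have the right dependence on $n$ and $p$ (Theorem~\ref{thm:grid}). This extends the tight one-dimensional bounds of \cite{HL24} to every dimension.

\subsection{Technical Overview}
\subsubsection{A Greedy Algorithm}
We scan the edges by weight, and discard an edge if it has a constant probability of being spanned when the edges chosen so far survive at the much lower rate $q\approx1/f$. A sample at rate $p$ contains $\Theta(\log n)$ independent samples at rate $q$, so all discarded edges are spanned with high probability. On the other hand, at rate $q$ a constant fraction of the surviving spanner edges form a graph of high girth. We never estimate the survival probability of an individual path, which is why $p^t$ does not appear.

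This part combines known ideas. The sampled greedy test was introduced by Bodwin, Dinitz and Robelle \cite{BDR21} for worst-case vertex faults, the size analysis follows Bodwin and Patel \cite{BP19}, and the passage between the two rates is the boosting argument of Goemans and Vondr\'ak \cite{GV06}.

\subsubsection{The Optimal Bound for Edge Failures}
For worst-case edge faults, Bodwin, Dinitz and Robelle \cite{BDR22} count \emph{alternating} paths. They show that the heaviest edge of a typical short path is determined, up to $O(f)$ options, by the endpoints of the path, and recurse on the two sides of this edge. Their argument uses that each spanner edge comes with $f$ edges that meet all of its short detours. In our setting there need not be such a set, as an edge may have many disjoint detours, each of them unlikely to survive.

Our substitute comes from the Park--Pham theorem \cite{PP24}. Every spanner edge has a family of edge \emph{sets}, with $O(f)^j$ sets of size $j$, such that each detour contains one of them. Two paths with the same endpoints thus contain such a set between them, and we ask which of the two holds the majority of it. If the average degree exceeds $f^2$ by a large constant, it turns out that a typical path holds a majority for only $O(f)$ edges, and never holds half of a set that belongs to one of its own edges. This recovers the bound of $O(f)$ options.

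For even $k$ the recursion ends with a path of two edges, which would cost a factor $f$ where we can afford $\sqrt f$. We show that a constant fraction of the two-edge paths have endpoints with $O(\sqrt f)$ common neighbors, and grow our paths from those. Finally, graphs of average degree below $f^2$ are handled by subsampling.

\subsubsection{Doubling Metrics}
A group of $\approx1/p$ points has a giant surviving component, but crossing it takes $h\approx\log\frac1p$ hops. We therefore split a ball of radius $R$ into $O(h)^d$ cells of diameter $R/h$, and form the groups inside cells. If the ball has $m\approx\frac1p(\log n+h^d)$ points, the giant components merge into a large \emph{core} of diameter $O(R)$. We choose at most $n/m$ disjoint such balls and treat their cores as the vertices of an ordinary spanner. Pairs that are too close to profit from the cores are joined directly.

\subsection{Related Work}
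\paragraph{Fault-tolerant spanners.} For $f$ worst-case vertex faults, the optimal size of a $(2k-1)$-spanner is $\Theta(f^{1-1/k}n^{1+1/k})$ under the girth conjecture \cite{BDPW18,BP19}. For edge faults, \cite{BDPW18} proved a lower bound of $\Omega(f^{1/2-1/(2k)}n^{1+1/k})$, and \cite{BDR22} matched it for odd $k$ up to an additive $O_k(fn)$. Fault sets of bounded degree are studied in \cite{BHP24,BL26}. These guarantees do not apply to our setting, where a $1-p$ fraction of the edges at every vertex fail.

\paragraph{Other models.} Reliable spanners \cite{BHO20} withstand the removal of any number of points from a metric space, at the price of giving up on some surviving points. Non-adaptive queries to a random subgraph have been studied extensively for matchings, see for example \cite{BDH20}.

\subsection{Organization}
Section~\ref{sec:pre} collects the results that we use. Section~\ref{sec:greedy} presents the greedy algorithm, and Section~\ref{sec:edge} its sharper analysis for edge failures. Section~\ref{sec:doubling} treats Euclidean and doubling metrics, and Section~\ref{sec:lower} contains the lower bounds.

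\section{Preliminaries}\label{sec:pre}
Graphs are simple and undirected, $|H|$ is the number of edges of $H$, and $\log$ is in base $2$. We assume $n\ge3$. A path is a sequence of distinct vertices, so it has a direction, and an \emph{$\ell$-path} has $\ell$ edges. In set operations we identify a path with its set of edges. We use the Moore bound in the following form: an $N$-vertex graph with no cycle of length at most $2k$ has at most $2N^{1+1/k}$ edges.

The next statement is the Kahn--Kalai conjecture, proved by Park and Pham.
\begin{lemma}[\cite{PP24}]\label{lem:pp}
There is a constant $K\ge1$ with the following property. Let $\ell\ge2$, and let $\mathcal A$ be a family of subsets of a finite set, each of size at most $\ell$. Suppose that when every element is sampled independently with probability $q$, the sample contains a member of $\mathcal A$ with probability at most $1/2$. Then there is a family $\cB$ such that every member of $\mathcal A$ contains a member of $\cB$, and $\sum_{F\in\cB}\big(\frac{q}{K\log\ell}\big)^{|F|}\le\frac12$.
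\end{lemma}

For Theorem~\ref{thm:smallp} we also need balanced supersaturation for even cycles.
\begin{lemma}[{\cite[Theorem 1.5]{MS16}}]\label{lem:ms}
For every $k\ge2$ there are $C,c,\kappa_0>0$ such that every graph with $n$ vertices and $\kappa n^{1+1/k}$ edges, $\kappa\ge\kappa_0$, has a collection of at least $c\kappa^{2k}n^2$ cycles of length $2k$ in which every set of $i$ edges, $1\le i\le 2k-1$, is contained in at most $C\kappa^{2k-i-\frac{i-1}{k-1}}n^{1-1/k}$ cycles.
\end{lemma}

In a metric space $(X,d_X)$, let $B(z,R)$ be the closed ball of radius $R$ around $z$. We treat Euclidean and doubling metrics together.
\begin{definition}\label{def:dim}
For $d\ge1$, a metric space is \emph{$d$-dimensional} if for every $x\ge1$, every ball of radius $R$ can be partitioned into at most $(5x)^d$ sets of diameter at most $R/x$.
\end{definition}
Subsets of $\R^d$ have this property by a volume argument, and metrics of doubling dimension $d$ have it by applying the doubling condition $\lceil\log 2x\rceil$ times. Conversely, every subset of a $d$-dimensional space has doubling dimension $O(d)$, and so has a well-separated pair decomposition.
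\begin{lemma}[\cite{HM06}]\label{lem:wspd}
Let $Z$ be a finite subset of a $d$-dimensional space, and $\eps\in(0,1/2)$. There are $\eps^{-O(d)}|Z|$ pairs $(A,A')$ of subsets of $Z$, with the diameters of $A$ and $A'$ at most $\eps\cdot d_X(A,A')$, such that any two distinct $z,z'\in Z$ satisfy $z\in A$, $z'\in A'$ for one of the pairs.
\end{lemma}

\section{Dependable Spanners for General Graphs}\label{sec:greedy}
In this section we prove the following theorem, in which the hidden constants are absolute.
\begin{theorem}\label{thm:greedy}
For every integer $k\ge1$ and $p\in(0,1]$, every weighted $n$-vertex graph has a $p$-dependable $(2k-1)$-spanner with $O(f\cdot n^{1+1/k})$ edges, and a $p$-vertex-dependable $(2k-1)$-spanner with $O(f^{1-1/k}\cdot n^{1+1/k})$ edges.
\end{theorem}

\subsection{Construction}
Sort the edges by weight, breaking ties arbitrarily. From now on ``lighter'' and ``heavier'' refer to this total order. A \emph{detour} of an edge $e$ in a graph $H$ is a path in $H$ between the endpoints of $e$ that has at most $2k-1$ edges, all lighter than $e$. A detour \emph{survives} if all its edges do, or, in the case of vertex failures, if all its inner vertices do.

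Let $r=\lceil11\ln n\rceil$ and $q=p/r$. Start with no edges in $H$, and scan the edges of $G$ from light to heavy. For the current edge $e$, let $\pi(e)$ be the probability that some detour of $e$ in $H$ survives, when the survival probability is $q$. Later insertions do not change $\pi(e)$. Estimate it by running a breadth-first search in $O(\log n)$ independent samples, and add $e$ to $H$ if the estimate is at most $3/8$. By Hoeffding's inequality, with high probability all the estimates are accurate to within $1/8$. We fix such an execution, so that
\begin{equation}\label{eq:greedy}
\pi(e)\le1/2\ \text{ for }e\in H~,\qquad\qquad \pi(e)\ge1/4\ \text{ for }e\notin H~.
\end{equation}

\subsection{Analysis}
\paragraph{Stretch Analysis.} The union of $r$ independent samples at rate $q$ is a sample at rate $1-(1-q)^r\le p$. Hence, by (\ref{eq:greedy}), an edge $e\notin H$ has no surviving detour at rate $p$ with probability at most $(3/4)^r\le n^{-3}$. With probability at least $1-1/n$, every edge outside $H$ has a surviving detour. In this case every edge $e$ of $G_p$ either belongs to $H_p$, or can be replaced by a path in $H_p$ whose weight is at most $2k-1$ times that of $e$. So $H_p$ is a $(2k-1)$-spanner of $G_p$.

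\paragraph{Size Analysis.} Take a sample at rate $q$, and call an edge of $H_q$ \emph{exposed} if none of its detours survives. The exposed edges contain no cycle of length at most $2k$, as the rest of such a cycle would be a surviving detour of its heaviest edge. Note that the presence of $e$ in $H_q$ is independent of the survival of its detours.

For edge failures, (\ref{eq:greedy}) shows that every edge of $H$ is exposed with probability at least $q/2$. The Moore bound gives $|H|\le4q^{-1}n^{1+1/k}$.

For vertex failures, every edge is exposed with probability at least $q^2/2$. Let $N$ be the number of surviving vertices. If $qn\ge1$ then $\E[N^2]\le2(qn)^2$, and so
\[
\frac{q^2}{2}\cdot|H|\le2\,\E[N^{1+1/k}]\le2\,\E[N^2]^{(1+1/k)/2}\le4(qn)^{1+1/k}~.
\]
Thus $|H|\le8q^{-(1-1/k)}n^{1+1/k}$. If $qn<1$ this bound exceeds $n^2$, and holds trivially. Since $1/q=O(f)$, Theorem~\ref{thm:greedy} follows.

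\section{Improved Bounds for Edge Failures}\label{sec:edge}
In this section we show that under edge failures the greedy spanner is considerably sparser. Here $k$ is fixed, and $O(\cdot)$ and $\Omega(\cdot)$ hide constants that depend only on $k$.
\begin{theorem}\label{thm:edge}
For every $k\ge3$ and $p\in(0,1]$, every weighted $n$-vertex graph has a $p$-dependable $(2k-1)$-spanner with $O\big(f^{\frac12-\frac1{2k}}\cdot n^{1+\frac1k}+f\cdot n^{1+\frac2{3k+1}}\big)$ edges.
\end{theorem}

\subsection{Blocked Graphs}
\begin{definition}[Blocked graph]\label{def:blocked}
Let $g\ge1$. A graph $H$ with a total order on its edges is \emph{$g$-blocked} if every edge $e$ has a family $\cB_e$ of sets, each consisting of between $1$ and $2k-1$ edges other than $e$, such that every detour of $e$ in $H$ contains a member of $\cB_e$, and $\sum_{F\in\cB_e}g^{-|F|}\le1$.
\end{definition}
Subgraphs of a $g$-blocked graph are $g$-blocked. The last condition implies that for every $j$,
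\begin{equation}\label{eq:few}
|\{F\in\cB_e~:~|F|\le j\}|\le g^j~.
\end{equation}
The greedy spanner is $g$-blocked for $g=K\log(2k)/q=O(f)$. Indeed, by (\ref{eq:greedy}) we may apply Lemma~\ref{lem:pp} to the detours of any $e\in H$. The resulting family does not contain the empty set, and we discard those members that are not contained in any detour. Most of the section is devoted to the following lemma.

\begin{lemma}\label{lem:main}
For every $k\ge3$ there is a constant $M$ with the following property. If a $g$-blocked graph has $n$ vertices and at least $n\Delta$ edges, for an integer $\Delta\ge Mg^2$, then $\Delta^k=O(g^{(k-1)/2}\cdot n)$.
\end{lemma}

We first bound the degrees by splitting vertices, as in \cite{BDR22}. Delete edges until exactly $n\Delta$ remain. Replace each vertex $v$ by $\lceil\deg(v)/\Delta\rceil$ copies, and divide its edges among them so that each copy receives at most $\Delta$. The edges keep their order and their families. A detour in the new graph is a walk in the old graph, and so it contains an old detour. Thus we obtain a $g$-blocked graph $H$ with $n\Delta$ edges, at most $3n$ vertices and maximum degree at most $\Delta$.

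We work with this $H$ until the proof of Lemma~\ref{lem:main} is complete, and assume that $M$ is large enough in terms of $k$. The hidden constants do not depend on $M$, until we fix its value at the end of the proof.

\subsection{Clean Paths}
For a path $P$, let $\Lambda(P)$ be the set of edges $e\in H$ for which some $F\in\cB_e$ satisfies $|F\cap P|>|F|/2$.
\begin{definition}
A path $P$ is \emph{clean} if (i) $|F\cap P|<|F|/2$ for all $e\in P$ and $F\in\cB_e$, and (ii) $|\Lambda(P)|\le Mg$.
\end{definition}
Observe that every subpath of a clean path is clean.

\begin{lemma}\label{lem:clean}
For $1\le\ell\le k$, the number of $\ell$-paths that are not clean is $O(n\Delta^\ell/M)$.
\end{lemma}
\begin{proof}
A given set of $a\ge1$ edges is contained in $O(\Delta^{\ell-a})$ of the $\ell$-paths. To see this, choose the positions and directions of these edges, and then fill in the other positions, moving outwards from one of the given edges, with at most $\Delta$ options each.

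If $P$ violates (i), then there are an edge $e$, a set $F\in\cB_e$ and a subset $A\subseteq F$ of some size $a\ge1$, such that $|F|\le2a$ and $P$ contains the $a+1$ edges of $A\cup\{e\}$. By (\ref{eq:few}), for each $a$ there are at most $n\Delta\cdot g^{2a}\cdot4^k$ such triples. So the number of paths violating (i) is at most
\[
\sum_{a=1}^{k}O\big(n\Delta\cdot g^{2a}\cdot\Delta^{\ell-a-1}\big)=O(n\Delta^\ell)\cdot\sum_{a=1}^k\Big(\frac{g^2}{\Delta}\Big)^a=O(n\Delta^\ell/M)~.
\]
Similarly, if $e\in\Lambda(P)$, then $P$ contains $a\ge1$ edges of a set $F\in\cB_e$ with $|F|\le2a-1$. Summing over all $\ell$-paths,
\[
\sum_P|\Lambda(P)|\le\sum_{a=1}^kO\big(n\Delta\cdot g^{2a-1}\cdot\Delta^{\ell-a}\big)=O(g\cdot n\Delta^\ell)\cdot\sum_{a=1}^k\Big(\frac{g^2}{\Delta}\Big)^{a-1}=O(g\cdot n\Delta^\ell)~.
\]
Hence only $O(n\Delta^\ell/M)$ paths violate (ii).
\end{proof}

\begin{lemma}\label{lem:heaviest}
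For any two vertices $x,y$, at most $2Mg$ edges occur as the heaviest edge of a clean path from $x$ to $y$ with at most $k$ edges.
\end{lemma}
\begin{proof}
Among these paths, choose $P'$ so that its heaviest edge $e'$ is as light as possible. Let $P$ be one of the paths whose heaviest edge is $e\ne e'$. Then $(P\setminus\{e\})\cup P'$ has at most $2k-1$ edges, all lighter than $e$, and it connects the endpoints of $e$. It therefore contains a detour of $e$, and hence a set $F\in\cB_e$. As $P$ is clean, less than half of $F$ lies on $P$. So more than half of $F$ lies on $P'$, that is, $e\in\Lambda(P')$. The number of heaviest edges is thus at most $|\Lambda(P')|+1\le2Mg$.
\end{proof}

\subsection{Alternating Paths}
Let $T=\Theta(\sqrt{Mg})$ be a threshold, to be determined in Lemma~\ref{lem:wedges}. A \emph{thin wedge} is a $2$-path $(a,b,c)$ such that $ab$ is lighter than $bc$, and $a,c$ have at most $T$ common neighbors in $H$. A \emph{seed} is either a $1$-path or a thin wedge. An \emph{alternating path of order $h$} is a path that consists of a seed followed by edges $e_1,\dots,e_{2h}$, where each of the \emph{peaks} $e_1,e_3,\dots,e_{2h-1}$ is heavier than both of its neighbors on the path. When the seed is a single edge, these are the alternating paths of \cite{BDR22}, and the next two lemmas adapt their argument.

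\begin{lemma}\label{lem:upper}
Fix vertices $x,y$, and consider the clean alternating paths of order $h$ from $x$ to $y$ that have at most $k$ edges. The number of those whose seed is a $1$-path is $O((Mg)^h)$, and the number of those whose seed is a thin wedge is $O(T\cdot(Mg)^h)$.
\end{lemma}
\begin{proof}
The proof is by induction on $h$. For $h=0$ the two numbers are at most $1$ and $T$. For $h\ge1$, every edge that is not a peak has a heavier neighbor on the path, so the heaviest edge is a peak, say the $i$-th one. By Lemma~\ref{lem:heaviest} there are $O(Mg)$ options for $i$, for this edge, and for its direction. The part of the path before this edge is a clean alternating path of order $i-1$ with the same seed. The part after it is a clean alternating path of order $h-i$ whose seed is a $1$-path. The endpoints of both parts are now known, so the induction hypothesis applies to each of them, and their orders sum to $h-1$.
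\end{proof}

\begin{lemma}\label{lem:extend}
Let $1\le h\le k/2$. Every subgraph $H'\subseteq H$ has a subgraph $H''$ with $|H''|\ge|H'|-n\Delta/4$, such that every seed in $H''$ extends to $\Omega(\Delta^{2h})$ alternating paths of order $h$ in $H'$.
\end{lemma}
\begin{proof}
Let $s=\lfloor\Delta/(12k)\rfloor$ and $H_{2h}=H'$. For $i=2h,\dots,1$, every vertex marks $s$ of its edges in $H_i$ (or all of them, if it has fewer): the heaviest ones if $i$ is odd, and the lightest ones if $i$ is even. Let $H_{i-1}$ consist of the edges of $H_i$ that were not marked, and set $H''=H_0$. In total we remove at most $2h\cdot3n\cdot s\le n\Delta/4$ edges.

Suppose a path ends at a vertex $v$ with an edge $e\in H_{i-1}$. Since $v$ did not mark $e$, it marked exactly $s$ edges of $H_i$. These are all heavier than $e$ if $i$ is odd, and all lighter than $e$ if $i$ is even. Thus, starting from a seed in $H_0$, we can choose $e_i\in H_i$ for $i=1,\dots,2h$ in turn. At each step at least $s-2k=\Omega(\Delta)$ of the options lead to a new vertex.
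\end{proof}

The next lemma supplies the seeds for even $k$.
\begin{lemma}\label{lem:wedges}
For a suitable $T=\Theta(\sqrt{Mg})$, every subgraph $H'\subseteq H$ with at least $3n\Delta/4$ edges contains $\Omega(n\Delta^2)$ thin wedges.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:extend} with $h=1$ to the seeds that are $1$-paths. It shows that $H'$ has at least $c_0n\Delta^3$ paths $(x,b,c,y)$ whose heaviest edge is $bc$, where $c_0>0$ depends only on $k$. As $k\ge3$, Lemma~\ref{lem:clean} shows that at least half of them are clean. Set $T=24\sqrt{Mg}/c_0$. Call such a clean path \emph{thick} if $x,c$ have more than $T$ common neighbors in $H$, and so do $b,y$.

Let $t_{xy}$ be the number of thick paths from $x$ to $y$, and let $\beta_{xy}$ and $\gamma_{xy}$ be the numbers of distinct vertices that they use as $b$ and as $c$, respectively. Clearly $t_{xy}\le\beta_{xy}\gamma_{xy}$. By Lemma~\ref{lem:heaviest} we also have $t_{xy}\le4Mg$. Taking the geometric mean of the two bounds,
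\[
t_{xy}\le2\sqrt{Mg}\cdot\sqrt{\beta_{xy}\gamma_{xy}}\le\sqrt{Mg}\cdot(\beta_{xy}+\gamma_{xy})~.
\]
The graph $H$ has at most $3n\Delta^2$ paths with two edges, so at most $3n\Delta^2/T$ ordered pairs $(x,c)$ of distinct vertices have more than $T$ common neighbors. Since $y$ is a neighbor of $c$, we get $\sum_{x,y}\gamma_{xy}\le3n\Delta^3/T$, and by symmetry the same holds for $\beta$. So there are at most $6\sqrt{Mg}\cdot n\Delta^3/T=c_0n\Delta^3/4$ thick paths.

At least $c_0n\Delta^3/4$ of the clean paths are therefore not thick, and for each of them $(x,b,c)$ or $(y,c,b)$ is a thin wedge. A wedge arises in this way from at most $2\Delta$ paths, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $h=\lfloor(k-1)/2\rfloor$, and apply Lemma~\ref{lem:extend} to $H$, obtaining $H''$ with at least $3n\Delta/4$ edges. If $k$ is odd, take as seeds the $\Omega(n\Delta)$ edges of $H''$. If $k$ is even, take the $\Omega(n\Delta^2)$ thin wedges of $H''$ given by Lemma~\ref{lem:wedges}. In both cases we get $\Omega(n\Delta^k)$ alternating $k$-paths of order $h$. By Lemma~\ref{lem:clean}, we can now fix $M$, depending only on $k$, so that at least half of them are clean.

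By Lemma~\ref{lem:upper}, the number of these clean paths with given endpoints is $O(g^h)$ for odd $k$, and $O(g^{h+1/2})$ for even $k$. Both expressions equal $O(g^{(k-1)/2})$. There are at most $9n^2$ choices of endpoints, so $n\Delta^k=O(n^2\cdot g^{(k-1)/2})$, as required.
\end{proof}

We are now ready to bound the size of the greedy spanner.
\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $H$ be the greedy spanner, which is $g$-blocked for $g=O(f)$, and let $D=|H|/n$. If $D\ge2Mg^2$, then Lemma~\ref{lem:main} with $\Delta=\lfloor D\rfloor$ gives $D=O(g^{\frac12-\frac1{2k}}n^{\frac1k})$.

Otherwise, set $g'=D/(8Mg)$ and $\theta=g'/(2g)<1$. We may assume $g'\ge1$, or else $D=O(g)$. Sample every edge of $H$ independently with probability $\theta$, and let $W_e$ be the sum of $(g')^{-|F|}$ over those $F\in\cB_e$ all of whose edges were sampled. Then
\[
\E[W_e]=\sum_{F\in\cB_e}(2g)^{-|F|}\le\frac12~.
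\]
So $W_e\le1$ with probability at least $1/2$, independently of whether $e$ itself is sampled. The sampled edges with $W_e\le1$ form a $g'$-blocked graph, and for some outcome there are at least $\theta|H|/2=2M(g')^2\cdot n$ of them. Lemma~\ref{lem:main} gives $(g')^{2k}=O((g')^{(k-1)/2}\cdot n)$, that is, $g'=O(n^{2/(3k+1)})$. We conclude that $D=8Mgg'=O(g\cdot n^{2/(3k+1)})$.
\end{proof}

\subsection{Stretch 3 and Small Survival Probability}
The following bound covers $k=2$, and improves Theorem~\ref{thm:edge} when $k\ge4$ and $p$ is very small.
\begin{theorem}\label{thm:smallp}
For every $k\ge2$ and $p\in(0,1]$, every weighted $n$-vertex graph has a $p$-dependable $(2k-1)$-spanner with $O\big(f^{1-\frac1k}\cdot n^{1+\frac1k}+f\cdot n^{1+\frac1{2k-1}}\big)$ edges.
\end{theorem}
\begin{proof}
Suppose the greedy spanner, which is $g$-blocked, has $\kappa n^{1+1/k}$ edges. We may assume $\kappa\ge\kappa_0$, and take the cycles given by Lemma~\ref{lem:ms}. A cycle with heaviest edge $e$ contains $F\cup\{e\}$ for some $F\in\cB_e$. We count the cycles according to $j=|F|$, using (\ref{eq:few}), and noting that for $j=2k-1$ the set $F\cup\{e\}$ is the entire cycle:
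\[
c\kappa^{2k}n^2\le\kappa n^{1+\frac1k}\cdot\Big(g^{2k-1}+\sum_{j=1}^{2k-2}g^j\cdot C\kappa^{2k-1-\frac{jk}{k-1}}n^{1-\frac1k}\Big)~.
\]
Dividing by $\kappa^{2k}n^2$, we get $c\le(g/\kappa)^{2k-1}n^{-(1-1/k)}+C\sum_{j=1}^{2k-2}\big(g\kappa^{-k/(k-1)}\big)^j$. If the first term is at least $c/2$, then $\kappa n^{1/k}=O(g\cdot n^{1/(2k-1)})$. Otherwise $\kappa=O(g^{1-1/k})$.
\end{proof}

\section{Dependable Spanners for Doubling Metrics}\label{sec:doubling}
In this section we construct spanners for $d$-dimensional spaces (see Definition~\ref{def:dim}).
\begin{theorem}\label{thm:doubling}
For every $\eps\in(0,1/2)$ and $p\in(0,1/2]$, every $d$-dimensional metric space $(X,d_X)$ with $n$ points has a $p$-dependable $(1+\eps)$-spanner $H$ with $\eps^{-O(d)}\cdot\frac np\cdot(\log n+\log^d\frac1p)$ edges. Furthermore, the expected number of pairs with $d_{H_p}(u,v)>(1+\eps)\cdot d_X(u,v)$ is at most $\eps^{-O(d)}\cdot\frac np\cdot\log^d\frac1p$.
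\end{theorem}
We assume $\eps\le1/6$ and prove stretch $1+O(\eps)$, which suffices after rescaling $\eps$. In this section let $q=p/2$. Every pair of points becomes a \emph{red} edge with probability $q$, and a \emph{blue} edge with probability $q$, all independently. As $2q\le p$, we may couple this process with $G_p$ so that all red and blue edges survive. For an integer $L\ge1$, set
\[
b=\lceil256/q\rceil~,\qquad h=\log b~,\qquad m_L=b\cdot\big(\lceil(5h)^d\rceil+20L\big)\le2^{O(d)}\cdot\tfrac1p\cdot\big(L+\log^d\tfrac1p\big)~.
\]

\subsection{Cores and Local Pairs}
\begin{claim}\label{clm:kernel}
With probability at least $0.9$, a given group of $b$ points has a \emph{kernel}: a subset of at least $b/8$ points, any two of which are joined by a red path inside the group with at most $2h$ edges.
\end{claim}
\begin{proof}
With probability at least $1-3^be^{-qb^2/64}\ge0.9$, any two disjoint subsets of size at least $b/8$ are joined by a red edge. Assume this happens, and repeat the following step while points remain. Pick a remaining point, let $B_i$ be its ball of radius $i$ (in hops) in the remaining red graph, and find the least $i\ge0$ with $|B_{i+1}|\le2|B_i|$. Record $B_i$ and delete $B_{i+1}$. Note that $|B_i|\ge2^i$, so $i\le h$.

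The recorded balls contain at least $b/2$ points in total, and no red edge joins two of them. If each had fewer than $b/8$ points, some of them would have total size in $[b/8,b/4)$, and the others would have total size above $b/4$, a contradiction. So one of the recorded balls is a kernel.
\end{proof}

\begin{lemma}\label{lem:core}
Let $S\subseteq B(z,R)$ have $m_L$ points. With probability at least $1-e^{-L}$ it has a \emph{core}: a subset of at least $L/q$ points, any two of which are joined by a red path inside $S$ of length at most $10R$.
\end{lemma}
\begin{proof}
Partition $S$ into at most $(5h)^d$ cells of diameter at most $R/h$. Divide each cell into groups of $b$ points, leaving out fewer than $b$ points per cell. This yields at least $20L$ groups. By Claim~\ref{clm:kernel} and Hoeffding's inequality, at least $10L$ of them have a kernel, except with probability $e^{-6L}$. Two points of a kernel are at red distance at most $2h\cdot R/h=2R$.

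Fix one kernel $Q$, and $9L$ other kernels. The edges between groups have not been examined yet, so each of the other kernels has a red edge to $Q$ with probability at least $1-e^{-qb^2/64}\ge0.9$, independently. Except with probability $e^{-2L}$, at least $4L$ of them do. Their union has at least $4L\cdot b/8\ge L/q$ points. Any two of these points are joined by a red walk that crosses at most three kernels and uses at most two additional edges, so its length is at most $3\cdot2R+2\cdot2R=10R$. The failure probability is at most $e^{-6L}+e^{-2L}\le e^{-L}$.
\end{proof}

When $S$ has a core we fix one, as a function of the red edges. We say that a point $u\in X$ \emph{reaches} $S$ if $S$ has a core, and $u$ either belongs to it or has a blue edge to it. Since $(1-q)^{L/q}\le e^{-L}$, this happens with probability at least $1-2e^{-L}$. In that case $u$ has a surviving path of length at most $d_X(u,z)+11R$ to every point of the core, using only edges inside $S$ and edges from $u$ to $S$.

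Let $\rho_L(u)$ be the least radius $R$ with $|B(u,R)|\ge m_L$, or $\infty$ if $m_L>n$. A pair $u,v$ is \emph{$L$-local} if $\eps\cdot d_X(u,v)<\min\{\rho_L(u),\rho_L(v)\}$.
\begin{claim}\label{clm:local}
The number of $L$-local pairs is at most $\eps^{-O(d)}\cdot n\cdot m_L$.
\end{claim}
\begin{proof}
We may assume $m_L\le n$. Fix $u$, and consider the points $v$ with $\rho_L(v)\ge\rho_L(u)$ that form an $L$-local pair with it. They lie in $B(u,\rho_L(u)/\eps)$, which we partition into $\eps^{-O(d)}$ sets of diameter at most $\rho_L(u)/2$. A set that contains such a point $v$ is contained in $B(v,\rho_L(v)/2)$, and so has fewer than $m_L$ points.
\end{proof}

\subsection{Construction}
Let $L=\lceil5\ln n\rceil$, $m=m_L$ and $\rho=\rho_L$. If $m>n$ we take the complete graph. Otherwise we choose a set $Z$ of \emph{centers}, as in the density nets of \cite{CDG06}. Scan the points by non-decreasing $\rho$, and make $u$ a center if no earlier center is within distance $2\rho(u)$ of it. Then every point $u$ has a center $z_u$ with
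\[
d_X(u,z_u)\le2\rho(u)\qquad\text{and}\qquad\rho(z_u)\le\rho(u)~,
\]
while distinct centers satisfy $d_X(z,z')>2\max\{\rho(z),\rho(z')\}$. For each $z\in Z$ fix a set $S_z$ of $m$ points in $B(z,\rho(z))$. These sets are disjoint, so $|Z|\le n/m$.

To \emph{attach} a point $u$ to a center $z$ means to add all the edges between $u$ and $S_z$. The spanner $H$ consists of all the $L$-local pairs, together with the following attachments.
\begin{enumerate}
\item Attach every point $u$ to $z_u$, and for every center $z$, attach every point of $S_z$ to $z$.
\item For every pair $(A,A')$ given by Lemma~\ref{lem:wspd} for $Z$, let $a\in A$ and $a'\in A'$ minimize $\rho$ in their sets. Attach every point of $S_a$ to $a'$.
\item For every point $u$, partition the centers in $B(u,2\rho(u)/\eps)$ into $\eps^{-O(d)}$ sets of diameter at most $\eps\rho(u)$. Attach $u$ to a center minimizing $\rho$ in each of these sets.
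\end{enumerate}

\subsection{Analysis}
\paragraph{Size Analysis.} As $m|Z|\le n$, there are $\eps^{-O(d)}n$ attachments, each with at most $m$ edges. Together with Claim~\ref{clm:local} this gives $|H|\le\eps^{-O(d)}\cdot nm$, as required.

\paragraph{Stretch Analysis.} With probability at least $1-n^2\cdot2e^{-L}\ge1-n^{-2}$, every point reaches $S_z$ for every center $z$ to which it is attached. Assume this event occurs, and fix a point $w_z$ in the core of each $S_z$. By the first step of the construction, $H$ contains all the edges inside $S_z$. So whenever $u$ is attached to $z$,
\begin{equation}\label{eq:attach}
d_{H_p}(u,w_z)\le d_X(u,z)+11\rho(z)~.
\end{equation}
For centers $z,z'$, write $D(z,z')=d_{H_p}(w_z,w_{z'})$.
\begin{claim}\label{clm:centers}
Let $z,z'\in Z$ and $\delta=d_X(z,z')$. Then $D(z,z')\le14\delta$, and also $D(z,z')\le(1+30\eps)\delta+11(\rho(z)+\rho(z'))$.
\end{claim}
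\begin{proof}
We use induction on $\delta$, the case $z=z'$ being trivial. Take a pair with $z\in A$ and $z'\in A'$, and its representatives $a,a'$. As $d_X(z,a),d_X(z',a')\le\eps\delta$, the induction hypothesis gives $D(z,z')\le28\eps\delta+D(a,a')$. The point $w_a$ is attached to $a'$, so by (\ref{eq:attach}),
\[
D(a,a')\le d_X(a,a')+\rho(a)+11\rho(a')~,
\]
where $d_X(a,a')\le(1+2\eps)\delta$. Using $\rho(a),\rho(a')\le d_X(a,a')/2$, we get $D(z,z')\le(7+42\eps)\delta\le14\delta$. Using instead $\rho(a)\le\rho(z)$ and $\rho(a')\le\rho(z')$, we get the second bound.
\end{proof}

Let $u,v$ be a pair that is not $L$-local, and set $\delta=d_X(u,v)$. We may assume $\rho(v)\le\eps\delta$, so that $d_{H_p}(v,w_{z_v})\le13\eps\delta$ by (\ref{eq:attach}). If also $\rho(u)\le\eps\delta$, then the same holds for $u$, and $d_X(z_u,z_v)\le(1+4\eps)\delta$. The second bound of Claim~\ref{clm:centers} then gives
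\[
d_{H_p}(u,v)\le26\eps\delta+(1+30\eps)(1+4\eps)\delta+22\eps\delta=(1+O(\eps))\cdot\delta~.
\]
Otherwise $\rho(u)>\eps\delta$, and so $d_X(u,z_v)\le(1+2\eps)\delta<2\rho(u)/\eps$. Moreover $\rho(u)\le2\delta$, since $B(u,2\delta)$ contains $B(v,\rho(v))$. Hence in the third step $u$ was attached to a center $z$ with $d_X(z,z_v)\le2\eps\delta$ and $\rho(z)\le\rho(z_v)\le\eps\delta$. By (\ref{eq:attach}) and the first bound of Claim~\ref{clm:centers},
\[
d_{H_p}(u,v)\le\big((1+4\eps)\delta+11\eps\delta\big)+28\eps\delta+13\eps\delta=(1+56\eps)\cdot\delta~.
\]
Thus every edge of $G_p$ either belongs to $H_p$ or has stretch $1+O(\eps)$ in it, and $H_p$ is a $(1+O(\eps))$-spanner of $G_p$.

\paragraph{Deficiency Analysis.} Call a pair \emph{bad} if $d_{G_p}(u,v)>(1+22\eps)\cdot d_X(u,v)$. Suppose that $u,v$ is not $j$-local, say $\rho_j(v)\le\eps\cdot d_X(u,v)$, and let $S$ consist of $m_j$ points of $B(v,\rho_j(v))$. With probability at least $1-4e^{-j}$ both $u$ and $v$ reach $S$, and then the pair is not bad. Every pair is $j$-local for large enough $j$. Grouping the pairs by the least such $j$, and using Claim~\ref{clm:local} and $m_j\le j\cdot m_1$, the expected number of bad pairs is at most
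\[
\eps^{-O(d)}\cdot n\cdot\Big(m_1+\sum_{j\ge1}4e^{-j}m_{j+1}\Big)\le\eps^{-O(d)}\cdot\frac np\cdot\log^d\frac1p~.
\]
When $H_p$ is a $(1+O(\eps))$-spanner of $G_p$, every pair that is not bad has $d_{H_p}(u,v)\le(1+O(\eps))\cdot d_X(u,v)$. The complementary event has probability at most $n^{-2}$, so it adds at most $1$ to the expectation. This completes the proof of Theorem~\ref{thm:doubling}.

\section{Lower Bounds}\label{sec:lower}
In this section $n$ is sufficiently large, $p\le1/2$ and $f\le n$. In particular $p/2>1/n$, and $(1-p)^x\ge e^{-2px}$ for all $x\ge0$. Each proof exhibits an event of probability larger than $1/n$ on which a subgraph that is too sparse fails.

\subsection{Lower Bounds for General Graphs}
\begin{theorem}\label{thm:lb}
Fix $k\ge2$. For each of the following items there is an unweighted $n$-vertex graph that satisfies it. The first two items assume the girth conjecture for $k$.
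\begin{enumerate}
\item Every $p$-dependable $(2k-1)$-spanner has $\Omega(f^{1/2-1/(2k)}n^{1+1/k})$ edges.
\item Every $p$-vertex-dependable $(2k-1)$-spanner has $\Omega(f^{1-1/k}n^{1+1/k})$ edges.
\item If $f\le\sqrt n$, every $p$-dependable $3$-spanner has $\Omega(f^{1/2}n^{3/2})$ edges.
\item Every $p$-dependable $(2k-1)$-spanner has $\Omega(\min\{n^2,\,p^{-1}n^{1+1/(2k-1)}\})$ edges.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first three items we use the graphs of \cite{BDPW18}. Let $\Gamma$ have $\lfloor n/s\rfloor$ vertices, $\Omega((n/s)^{1+1/k})$ edges, and no cycle of length at most $2k$. Replace every vertex by a class of $s$ vertices and every edge by a biclique, and pad with isolated vertices. The resulting graph $G$ has $\Omega(s^{1-1/k}n^{1+1/k})$ edges, so it suffices to show that a spanner $H$ must contain at least half of each biclique. A path that joins the two sides of a biclique without using its edges has at least $2k$ edges, as can be seen by projecting it to $\Gamma$.

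For item 1 let $s=\lfloor\sqrt f/2\rfloor$, and suppose $H$ misses half of a biclique. With probability at least $e^{-2ps^2}(1-e^{-ps^2/2})\ge n^{-1/2}(1-n^{-1/32})>1/n$, all the edges of $H$ in this biclique fail, while one of the missing edges survives. That edge has stretch at least $2k$.

For item 2 let $s=\lfloor f/10\rfloor$, and suppose $H$ misses half of a biclique. With probability at least $\frac12s^2p^2e^{-4ps}\ge\frac12n^{-0.4}>1/n$, exactly one vertex survives on each side, and the edge between these two is missing. Again its stretch is at least $2k$.

For item 3 let $k=2$ and $s=\lfloor f/10\rfloor$, and suppose $H$ misses an edge $uv$. In $\Gamma$, a walk with at most three edges between adjacent vertices must begin or end with the edge that joins them. So $H$ fails if $uv$ survives, while the other edges of its biclique that touch $u$ or $v$ do not. This has probability at least $p\cdot e^{-4ps}\ge n^{-0.9}$.

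For item 4, let $G$ contain every pair independently with probability $\alpha=\min\{1,\frac1{4p}n^{-1+1/(2k-1)}\}$. For a fixed pair $u,v$, the expected number of paths from $u$ to $v$ in $G_p$ with between $2$ and $2k-1$ edges is at most $\sum_{j=2}^{2k-1}n^{j-1}(\alpha p)^j\le\sum_{j\ge2}4^{-j}=1/12$. Call the pair \emph{essential} if, given $G$, such a path survives with probability at most $1/2$. By Markov's inequality a pair is essential with probability at least $5/6$, independently of whether it is an edge. So some $G$ has $\Omega(\alpha n^2)$ essential edges. A subgraph that omits one of them fails with probability at least $p/2>1/n$.
\end{proof}

\subsection{Lower Bound for the Grid}
\begin{theorem}\label{thm:grid}
Fix an integer $d\ge1$ and a stretch $t\ge1$, and let $X=\{1,\dots,N\}^d\subset\R^d$, with $n=N^d$. Every $p$-dependable $t$-spanner of $X$ has $\Omega(\min\{n^2,\frac np(\log n+\log^d\frac1p)\})$ edges. Furthermore, if $p$ is below a suitable constant, the expected number of pairs with $d_{G_p}(u,v)>t\|u-v\|$ is $\Omega(\min\{n^2,\frac np\log^d\frac1p\})$.
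\end{theorem}
\begin{proof}
We begin with the term $\frac np\log n$, which appears for the line in \cite{HL24}. The argument applies to every metric and every finite stretch. A point of degree at most $f/4$ in $H$ is isolated in $H_p$ with probability at least $n^{-1/2}$. Independently, one of its at least $n/2$ other edges in $G$ survives with probability at least $1/2$. So all degrees exceed $f/4$, and $|H|\ge fn/8$. This proves the size bound unless $p$ is below a small constant, which we assume from now on.

Since $\sum_{x\in\mathbb Z^d\setminus\{0\}}e^{-\theta\|x\|}=O(\theta^{-d})$, we can choose $\theta=\Theta(p^{1/d})$ so that this sum is at most $\frac1{2p}$. Let $R=\ln(1/p)/(2\theta)$. A $j$-path from $u$ to $v$ is determined by its first $j-1$ steps $x_1,\dots,x_{j-1}$, and if its length is at most $R$ then $e^{\theta R}\prod_ie^{-\theta\|x_i\|}\ge1$. Hence the expected number of surviving paths from $u$ to $v$, with at least two edges and length at most $R$, is at most
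\[
\sum_{j\ge2}p^j\cdot e^{\theta R}\cdot(2p)^{-(j-1)}=p\cdot e^{\theta R}=\sqrt p\le\frac12~.
\]
Consider a pair with $\|u-v\|\le R/t$. If it is not an edge of $H$, then $H$ fails with probability at least $p/2>1/n$, so $H$ contains all such pairs. In addition, each of them has $d_{G_p}(u,v)>t\|u-v\|$ with probability at least $(1-p)/2$. For small $p$ we have $R/t\ge1$, so the number of these pairs is $\Omega(n\cdot\min\{n,R^d\})$. Both statements follow, since $R^d=\Theta(\frac1p\log^d\frac1p)$.
\end{proof}

\end{document}
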